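# Optimal Rejection Times for Sequential Tests of Log-Concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given i.i.d. data in $\mathbb R^d$ whose density is $\varepsilon$-far from log-concave, we ask how long a valid sequential test must run before it rejects. We first prove a likelihood ratio inequality for the log-concave class that holds under every density. For $d\ge4$, it lowers the exponent $2(d-1)$ in the main rate theorem of Gangrade, Rinaldo and Ramdas to $d+1$, which answers their question, and it needs neither their support assumption nor logarithmic factors. This exponent is sharp for their universal inference test. We then show that universal inference is polynomially suboptimal against Lipschitz alternatives, whatever estimator it uses. A different e-process has expected rejection time $O(\varepsilon^{-(d+4)/2}\sqrt{\log\log(1/\varepsilon)})$, compared with the earlier $\widetilde O(\varepsilon^{-2(d+3)})$, and no valid test improves on this order. The same e-process is optimal for every Hölder exponent $s\le1$, and optimal up to logarithms for $1<s\le2$.

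## 1 Introduction

Log-concavity is a standard shape constraint, and estimation under it is well understood [KS16, KDR19, Han21]. Much less is known about testing it. Dunn et al. [DGWR21] obtained a valid multivariate test from universal inference [WRB20]. Gangrade, Rinaldo and Ramdas [GRR23] studied the sequential problem. They showed that test supermartingales are powerless, proposed an e-process instead, and bounded its rejection time. We determine the correct order of that bound, and of the rejection time of the best possible test.

### 1.1 Problem setup and background

Let $X_1,X_2,\dots$ be i.i.d. with law $P$ and density $p$. Let $\mathcal L$ be the set of upper semicontinuous log-concave densities on $\mathbb R^d$, identified with their laws. Write $K=[-1,1]^d$ and $d_H(p,q)=\|\sqrt p-\sqrt q\|_2$.

A stopping time $\tau$ is an *$\alpha$-valid test* if $Q^\infty(\tau<\infty)\le\alpha$ for all $Q\in\mathcal L$. An *e-process* is a nonnegative adapted process with mean at most one at every stopping time, under every null law. The first time $\tau_\alpha$ at which it reaches $1/\alpha$ is an $\alpha$-valid test.

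Given density estimates $\hat q_{i-1}$ built from $X_1,\dots,X_{i-1}$, the *universal likelihood ratio* (ULR) e-process is
$$R_t=\frac{\prod_{i\le t}\hat q_{i-1}(X_i)}{\sup_{q\in\mathcal L}\prod_{i\le t}q(X_i)}=e^{\sigma_t-\rho_t},\qquad \sigma_t=\inf_{q\in\mathcal L}\sum_{i\le t}\log\frac{p}{q}(X_i),\qquad \rho_t=\sum_{i\le t}\log\frac{p}{\hat q_{i-1}}(X_i).$$
Here $\rho_t$ is the regret of the estimator, and $\sigma_t$ measures the misfit of the log-concave maximum likelihood estimator (MLE).

### 1.2 The Power of Universal Inference

Put $\varepsilon=d_H(p,\mathcal L)$. For $p$ supported on $K$, the main rate theorem of [GRR23, §4.2] rests on linear growth of $\sigma_t$ after a time
$$\widetilde O\big(\Delta_P^{-\max(d^2/2,\,d^2-d)}\,\varepsilon^{-\max((d+4)/2,\,2(d-1))}\big),$$
where $\Delta_P$ measures the smallest directional spread of $P$. The authors ask whether $2(d-1)$ can be lowered to $d+1$. The obstacle is that the sharp analyses of the MLE assume $p\in\mathcal L$, while the misspecified analysis of [BS21] gives a larger exponent.

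**Theorem (Informal).** *For $d\ge4$ and every density $p$, $\sigma_t$ grows linearly after time $C_d\,\varepsilon^{-(d+1)}$. This order cannot be improved.*

### 1.3 Optimal Testing Requires a Different E-Process

For Lipschitz densities on $K$ that are bounded above and below, [GRR23] obtain $\mathbb E\tau_\alpha=\widetilde O(\varepsilon^{-2(d+3)})$.

**Theorem (Informal).** *For this class and fixed $\alpha$, the optimal expected rejection time has order $\varepsilon^{-(d+4)/2}\sqrt{\log\log(1/\varepsilon)}$. Every ULR test needs time at least of order $\varepsilon^{-(d+4)^2/(d+8)}$.*

Recent general theory [RR26a, RR26b, Ram26] characterises power-one testability and the optimal growth of evidence. It concerns a fixed alternative, and does not give the dependence on $\varepsilon$ that we seek. For fixed sample sizes, log-concavity of discrete univariate laws is understood up to logarithms [ADK15, CKZ23], and the exponent $5/2$ that we find for $d=1$ appears there too. For the simple null of uniformity, the rates are due to Ingster [Ing87]; see [DGPP18, Kim26] for their dependence on the level. Our results show that against Lipschitz or rougher alternatives, the whole class $\mathcal L$ is as easy to test as a single density, in every dimension.

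**Summary of Contributions.** Section 3 gives the sharp analysis of the ULR process. As a by-product, it removes the logarithm from the risk bound for the log-concave MLE when $d\ge4$. Section 4 constructs the new e-process, and §5 gives the lower bounds.

## 2 Definitions, and Background on Entropy Bounds

Constants $c,C>0$ may change between lines. Unless stated otherwise, they depend only on $d$ and on the class parameters in force. We write $P_t$ for the empirical law, $|A|$ for volume, and $\|\cdot\|_A$ for the $L_2(A)$ norm. Every $q\in\mathcal L$ is a pointwise and $L_1$ limit of continuous members of $\mathcal L$. Likelihood suprema can therefore be taken over a countable subfamily, and we do not discuss their measurability further.

For $0<\zeta\le2$, define
$$H_d(\zeta)=\begin{cases}\zeta^{-1/2}&d=1\\ \zeta^{-1}\log^{3/2}(e/\zeta)&d=2\\ \zeta^{-(d-1)}&d\ge3,\end{cases}\qquad t_d(\zeta)=\begin{cases}\zeta^{-2}H_d(\zeta)&d\le2\\ \zeta^{-4}\log^2(e/\zeta)&d=3\\ \zeta^{-(d+1)}&d\ge4.\end{cases}$$

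We use the following known results.

- **(F1)** [Fre13] Every $q\in\mathcal L$ with mean zero and identity covariance satisfies $q(x)\le Ce^{-c|x|}$.
- **(F2)** [Bro76] For $D\ge2$, the compact convex subsets of $[-1,1]^D$ have Hausdorff entropy at most $C\delta^{-(D-1)/2}$ at scale $\delta$. The same bound holds for bracketing convex sets $A$ by convex sets $A_-\subset A\subset A_+$ with $|A_+\setminus A_-|\le\delta$. For $D=1$, the bound is $C\log(e/\delta)$.
- **(F3)** [GW17, Thm. 1.5] Uniformly over compact convex $A\subset K$, the concave functions $A\to[0,1]$ have $L_2$ bracketing entropy at most $CH_d(\zeta)$.
- **(F4)** [vdV98, Cor. 19.35] A class with envelope $F$ satisfies $\mathbb E\sup_f|(P_t-P)f|\le Ct^{-1/2}\int_0^{\|F\|}\sqrt{1+\log N_{[\,]}(\zeta)}\,d\zeta$, with norms and brackets in $L_2(P)$.
- **(F5)** (Bernstein; see [vdG00].) If martingale differences satisfy $\mathbb E[|D_i|^k\mid\text{past}]\le k!\,vb^{k-2}$ for all $k\ge2$, then $\Pr(\sum_{i\le t}D_i\ge y)\le\exp(-c\min(y^2/(tv),y/b))$, with $c$ absolute.

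**Smooth alternatives.** For $s\le1$, let $\mathcal H(s,\Lambda)$ be the densities supported on $K$ with $|p(x)-p(y)|\le\Lambda|x-y|^s$ on $K$. For $1<s\le2$, it consists of the members of $\mathcal H(1,\Lambda)$ whose gradient is $(s-1)$-Hölder with constant $\Lambda$.

Let $d_r(p)=\inf_g\|p-g\|_{L_r(K)}$, where $g$ ranges over all log-concave functions on $K$. Normalising $g$ at most doubles an $L_1$ or Hellinger error. Hence
$$d_1(p)\le\inf_{q\in\mathcal L}\|p-q\|_1\le 2d_1(p)\le Cd_2(p),\qquad \tfrac12d_1(p)\le d_H(p,\mathcal L)\le2\sqrt B\,d_2(p),$$
where the last inequality requires $p\ge1/B$ on $K$. Our upper bounds assume separation in $d_2$, and our lower bounds have separation in $d_1$. Both therefore apply to total variation, and to Hellinger distance on the class considered in [GRR23].

## 3 The Rejection Time of the ULR E-Process

The following is an inequality of Wong–Shen type [WS95], with no assumption on $p$.

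**Theorem 1.** *There are an absolute constant $c>0$ and a constant $C_d$ such that, for every density $p$ on $\mathbb R^d$, every $\varepsilon\in(0,\sqrt2]$ and every $t\ge C_d\,t_d(\varepsilon)$,*
$$P^\infty\Big(\exists q\in\mathcal L:\ d_H(p,q)\ge\varepsilon,\ \ \sum_{i\le t}\log\frac pq(X_i)<\frac t2d_H^2(p,q)\Big)\le e^{-ct\varepsilon^2}.$$

**Corollary 2.** *(a) Let $\varepsilon=d_H(p,\mathcal L)>0$ and $\pi_t=P^\infty(\rho_t>t\varepsilon^2/4)$. For $t\ge\max\{C_dt_d(\varepsilon),\,4\varepsilon^{-2}\log(1/\alpha)\}$, the ULR test satisfies*
$$P^\infty(\tau_\alpha>t)\le\pi_t+e^{-ct\varepsilon^2}.$$
*(b) If $d\ge4$ and $p\in\mathcal L$, the MLE satisfies $\mathbb E\,d_H^2(\hat p_t,p)\le Ct^{-2/(d+1)}$.*

*Proof.* For (a), outside the two exceptional events we have $\log R_t\ge t\varepsilon^2/2-t\varepsilon^2/4$. For (b), the MLE has $\sum_i\log(p/\hat p_t)(X_i)\le0$, so we may integrate the tail bound over $\varepsilon\ge Ct^{-1/(d+1)}$. ∎

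Part (b) matches the minimax lower bound of [KS16]. The upper bounds in [KDR19, Han21] carry an extra logarithmic factor. The next result, proved in §C.2, shows that the exponent in (a) is sharp.

**Proposition 3.** *Let $d\ge2$. For every small $\varepsilon$, there is a density $p$ on the unit ball with $d_H(p,\mathcal L)\ge\varepsilon$ such that every ULR test, even the one with $\hat q_i=p$, has $P^\infty(\tau_\alpha\le c\varepsilon^{-(d+1)})\le\alpha+1/4$.*

*Intuition behind Theorem 1.* As in [CDSS18, KDR19], we reduce to deviations over convex sets. We apply the reduction to $\log\frac12(1+\sqrt{q/p})$, a transform familiar from likelihood theory [vdG00]. This function is an integral of indicators of the level sets of $q$, against weights that do not depend on $q$. The weights also turn the $L_2(P)$ metric into a Lebesgue one, so $p$ plays no role in the entropy.

Call $q$ *bad* if it witnesses the event in Theorem 1. Let $\omega(x)=c_0(1+|x|)^{-2d}$, normalised so that $\|\omega\|_2=1$. For an invertible affine map $T(x)=Bx+b$, put $\omega_T=|\det B|^{1/2}\,\omega\circ T$. The next two lemmas are proved in §A.

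**Lemma 4.** *Theorem 1 holds for the subclass $\{q\in\mathcal L:\sqrt q\le M\omega\}$, with $C_d$ depending also on $M$.*

**Lemma 5.** *For $0<\rho\le1$, let $\mathcal T_\rho=\{T:\rho/2<\langle\omega_T,\sqrt p\rangle\le\rho\}$. There are at most $(C/\rho)^C$ maps $T'\in\mathcal T_\rho$ such that every $T\in\mathcal T_\rho$ satisfies $\omega_T\le C\omega_{T'}$ for one of them.*

*Proof of Theorem 1.* By (F1), each $q\in\mathcal L$ has $\sqrt q\le C\omega_T$ for some $T$. Apply Lemma 5 with $\rho=2^{-j}$, $j\ge0$. This covers $\mathcal L$ by classes $\{\sqrt q\le M\omega_{T'}\}$, with $M=M(d)$ and at most $(C2^j)^C$ classes at level $j$.

A bad $q$ has $\prod_i\sqrt{q/p}\,(X_i)>e^{-t/2}$. By Markov's inequality, a class at level $j$ contains a bad element with probability at most $(2M2^{-j})^t$. For a large constant $j_0$ and $t\ge C$, these probabilities sum to at most $e^{-t}$ over all classes with $j\ge j_0$.

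A constant number of classes remain. After an affine change of variables, Lemma 4 applies to each. Their number is absorbed by halving $c$ and enlarging $C_d$. ∎

## 4 An E-Process with Optimal Rejection Time

**Theorem 6.** *There is an e-process for $\mathcal L$, depending only on $d$, with the following properties.*

*(a) $\mathbb E\tau_\alpha<\infty$ under every Borel law $P\notin\mathcal L$.*

*(b) Let $s\in(0,2]$, $\alpha\le1/2$ and $\varepsilon\le1/16$. Put $\bar s=\min(s,1)$ and $\ell=\log(1/\alpha)+\log\log(1/\varepsilon)$. Every $p\in\mathcal H(s,\Lambda)$ with $d_2(p)\ge\varepsilon$ satisfies*
$$\mathbb E\tau_\alpha\le C_{d,s,\Lambda}\;\varepsilon^{-2}\big(\varepsilon^{-d/(2\bar s)}\sqrt\ell+\ell\big).$$

The new content is (b); results of type (a) belong to the theory in [RR26a, Ram26]. Note that (b) does not require $p$ to be bounded below.

### 4.1 Approximating the Null

For Lipschitz alternatives, we can afford a net of entropy about $\varepsilon^{-d/2}$. An $\varepsilon$-net of the null needs entropy $\varepsilon^{-(d-1)}$, because log-concave densities can drop abruptly. However, a density with an abrupt drop is far from every smooth alternative, so a crude approximation of it suffices. The next lemma, proved in §B.1, makes this precise.

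Let $\mathcal L_M=\{q\in\mathcal L:\sup q\le M,\ Q(K)\ge1/2\}$ and $I_a=(1-2^{-a})K$.

**Lemma 7.** *For integers $M,b\ge1$ and $h=2^{-b}$, there is a partition of $\mathcal L_M$ into $N$ classes, with $\log N\le C_M\sqrt{h^{-d}\log(b+1)}$, such that each $q\in\mathcal L_M$ admits a function $W$ with the following properties.*

*(i) $|q'(y)-q(x)|\le W(x)$ whenever $q'$ is in the class of $q$, $x,y\in K$ and $|x-y|_\infty\le2h$.*

*(ii) For $s\le1$, $p\in\mathcal H(s,\Lambda)$ and $C_M\le a\le b-C_M$,*
$$\|W\|_{I_a}\le C\,2^{-(b-a)/2}\big(\|p-q\|_{I_{a+1}}+2^{-as}\big).$$

### 4.2 Construction

For each $\theta=(j,m,a,b,M)\in\mathbb N^5$ and $q\in\mathcal L$, we define a test of $q$ on the first $2n$ observations, where $n=2^j$. It rejects if either of the following two tests does.

*The coarse test.* Let $\mathcal A$ be the VC class of intersections of at most $2d$ closed half-spaces. Choose $C_0$ so that, under any law,
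$$\sup_{\mathcal A}|P_n-P|\le C_0\sqrt{m/n}-1/n\quad\text{with probability at least }1-e^{-m}/2.\tag{1}$$
Let $Q^{(n)}$ be the first element of a fixed countable dense subset of $\mathcal L$ that is within total variation $1/n$ of $Q$. Reject $q$ if $\sup_{\mathcal A}|P_n-Q^{(n)}|>C_0\sqrt{m/n}$. On the event (1), every $Q$ with $\sup_{\mathcal A}|P-Q|>2C_0\sqrt{m/n}$ is rejected.

*The fine test.* Split $I_a$ into $k=2^{bd}$ equal cubes of volume $v\ge1/k$. Let $\Pi$ average over these cubes, and vanish off $I_a$. Put $u=(\sqrt{km}+m)/n$. The test is run only if $q\in\mathcal L_M$ and $u\le1/2$.

Let $g$ be a fixed representative of the class of $q$ in Lemma 7, and let $\Delta=\sup\|q'-g\|_{I_a}$ over that class. Let $\tilde f$ be the histogram density estimate on these cubes from $X_1,\dots,X_n$, truncated above at
$$\bar M=6M+\frac{1+\log_2(1/u)}{nv}.$$
With $\phi=\tilde f-\Pi g$, and $P_n'$ the empirical law of the next $n$ observations, reject $q$ if
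$$Y:=P_n'\phi-\int\phi g\ >\ 2\Delta^2+C_M\big(u+\|\phi\|_2\sqrt{m/n}\big).$$
The statistic $Y$ is a split-sample estimate of a squared distance, in the spirit of [RvdV06]. The following is proved in §B.2.

**Lemma 8.** *For a suitable $C_M$, the following hold.*

*(a) Under $Q$, the fine test rejects $q$ with probability at most $e^{-m}/2$.*

*(b) Suppose $p\le M$ and $m\ge\log(b+1)$. There is a random variable $V\ge0$ with $\mathbb EV^2\le Cu^2$ such that, with probability at least $1-4e^{-m}$, the fine test rejects every $q\in\mathcal L_M$ for which*
$$\tfrac12\|\Pi(p-g)\|_2^2-2\Delta^2>C(u+V).$$

Let $w_\theta$ be the product of $1/(i(i+1))$ over the five entries $i$ of $\theta$. Following the representation of e-processes as infima [RRLK20], define
$$E_t=\inf_{q\in\mathcal L}\ \sum_{\theta:\ \max(2n,m,a,b,M)\le t}w_\theta\,e^m\,\mathbf 1\{\text{test }\theta\text{ rejects }q\}.$$
The sum depends on $q$ through only countably many choices, so $E_t$ is measurable. For each $q\in\mathcal L$, $\sup_tE_t$ is at most the full sum at $q$, whose mean under $Q$ is at most $\sum_\theta w_\theta=1$. Thus $E$ is an e-process.

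### 4.3 Bounding the Rejection Time

*Proof of Theorem 6(a).* We claim that $\delta=\inf_{Q\in\mathcal L}\sup_{\mathcal A}|P-Q|$ is positive. Otherwise, $P$ is a weak limit of log-concave laws and charges no hyperplane, so $P\in\mathcal L$ by [Bor74]. Take $m=\lceil c\delta^2n\rceil$ and $a=b=M=1$. For large $j$, the coarse test then rejects every $q$, and $E_{2n}\ge1/\alpha$, except with probability $e^{-m}$. ∎

*Proof of Theorem 6(b).* We may assume $s\le1$.

*Step 1: concentrated nulls.* By (F1) and Chebyshev's inequality, each $q\in\mathcal L$ gives mass at least $3/4$ to a parallelepiped of volume at most $C/\sup q$. Densities in $\mathcal H(s,\Lambda)$ are uniformly bounded, and $P(K)=1$. We can therefore fix a constant $M\ge\sup p$ such that $\sup_{\mathcal A}|P-Q|\ge1/2$ for all $q\notin\mathcal L_M$.

*Step 2: a box adapted to each remaining null.* Let $a_0$ be the least integer with $2^{-a_0}\le c\varepsilon^{1/s}$, for a small constant $c$. Fix $q\in\mathcal L_M$, and put $r_a=\|p-q\|_{I_a}$. The function $x\mapsto q((1-2^{-a_0})x)$ is log-concave, so
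$$\varepsilon\le C2^{-a_0s}+2^{d/2}r_{a_0}.$$
Hence $r_{a_0}\ge c\varepsilon$.

The sequence $r_a$ is bounded, so there is a first $a=a_0+i$, $i\ge0$, with $r_{a+1}\le2^dr_a$. Then $r:=r_a\ge c2^{id}\varepsilon$, and in particular $2^{id}\varepsilon\le C$. Take $b=a+b_0$, for a large constant $b_0$. Lemma 7(ii) and the smoothness of $p$ give
$$\|W\|_{I_a}\le r/20,\qquad\|p-\Pi p\|_{I_a}\le r/20.$$
By Lemma 7(i), $\|q-\Pi g\|_{I_a}\le r/20$ and $\Delta\le r/10$. Therefore $\|\Pi(p-g)\|_2\ge0.9r$, and
$$\tfrac12\|\Pi(p-g)\|_2^2-2\Delta^2\ge r^2/3\ge c\,4^{id}\varepsilon^2.\tag{2}$$

*Step 3: the sample size.* Let $m_0=\lceil C_1\ell\rceil$, and let $n_0$ be the least power of two above $C_2\varepsilon^{-2}(\varepsilon^{-d/(2s)}\sqrt{m_0}+m_0)$. Fix $l\ge0$. For each $i\ge0$ with $2^{id}\varepsilon\le C$, consider the test with
$$n=2^ln_0,\qquad m=m_0(1+i)(1+l),\qquad a=a_0+i,\qquad b=a+b_0.$$
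Since $k\le C2^{id}\varepsilon^{-d/s}$,
$$u\le C\,C_2^{-1}\,2^{id/2}(1+i)(1+l)2^{-l}\varepsilon^2.\tag{3}$$

Choose $C_2$ large, independently of $C_1$. Then $u\le1/2$, $2C_0\sqrt{m/n}<1/2$, and the term $Cu$ in Lemma 8(b) is at most half the right side of (2). Also, all these tests are included in $E_{2n}$.

Next choose $C_1$ large. We have $j\le l+C\log(m_0/\varepsilon)$ and $b\le i+C\log(1/\varepsilon)$, so $m\ge\log(b+1)$ and $w_\theta e^m\ge1/\alpha$.

It follows that $E_{2n}\ge1/\alpha$ once every $q$ is rejected by one of these tests. The coarse test handles $q\notin\mathcal L_M$, by Step 1. The fine tests handle the rest, by (2). Markov's inequality for $V^2$ and (3) now give
$$P^\infty(\tau_\alpha>2^{l+1}n_0)\le\sum_{i\ge0}\Big(5e^{-m_0(1+i)(1+l)}+C(1+i)^2\,8^{-id}(1+l)^2\,4^{-l}\Big)\le Ce^{-l}.$$
Summing against $2^ln_0$ yields $\mathbb E\tau_\alpha\le Cn_0$. ∎

## 5 No Test Can Reject Much Sooner

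Fix $s$, $\Lambda>0$ and $B>2^d$. For a test $\tau$, let $N_\tau(\varepsilon)$ be the supremum of $\mathbb E\tau$ over $p\in\mathcal H(s,\Lambda)$ with $1/B\le p\le B$ on $K$ and $d_1(p)\ge\varepsilon$.

**Theorem 9.** *There are $c,\varepsilon_0>0$ such that the following hold for every $\alpha\le1/2$ and every $\alpha$-valid test $\tau$.*

*(a) If $s\le1$ and $\varepsilon\le\varepsilon_0$, then $N_\tau(\varepsilon)\ge c\varepsilon^{-2}\big(\varepsilon^{-d/(2s)}\sqrt{\log(1/\alpha)}+\log(1/\alpha)\big)$.*

*(b) If $s\le1$, then $N_\tau(\varepsilon)\ge c\varepsilon^{-2-d/(2s)}\sqrt{\log\log(1/\varepsilon)}$ along a sequence $\varepsilon\to0$.*

*(c) If $1<s\le2$ and $\varepsilon\le\varepsilon_0$, then $N_\tau(\varepsilon)\ge c\varepsilon^{-(d+4)/2}(\log(1/\varepsilon))^{-(d+4)^2}$.*

*(d) If $s=1$, $\varepsilon\le\varepsilon_0$ and $\tau$ is a ULR test, then $N_\tau(\varepsilon)\ge c\varepsilon^{-(d+4)^2/(d+8)}$.*

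The proof is in §C. For $s\le1$, parts (a) and (b) match Theorem 6 up to constants, including its dependence on $\alpha$ and its iterated logarithm. Part (c) shows that the exponent does not improve between one and two derivatives. The exponent in (d) exceeds $(d+4)/2$ in every dimension.

Part (a) uses Ingster's construction [Ing87]. Part (b) is an iterated-logarithm obstruction of the kind found by Farrell [Far64] and Spokoiny [Spo96]. Part (c) uses moment matching, as in [JN02, CKZ23].

## 6 Discussion

The exponent $d+1$ describes the cost of maximising the likelihood over $\mathcal L$. Against smooth alternatives, a test need not pay this cost, since the null densities that are hardest to approximate are also easy to reject.

Several questions remain open. We have not determined the logarithmic factors for $1<s\le2$, or in Theorem 1 for $d=2,3$. We also do not know the optimal exponent for $s>2$. Finally, our e-process searches over an exponentially large net, and an efficient version would be needed in practice.

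## A Proofs Underlying the Likelihood Ratio Inequality

### A.1 Proof of Lemma 4

Let $\mathcal F=\{\sqrt q:q\in\mathcal L,\ \sqrt q\le M\omega\}$ and $a_0=Mc_0$. For $f\in\mathcal F$ and $a>0$, the set $\{f\ge a\}$ is convex and lies in a fixed cube of volume $V_a\le Ca^{-1/2}$.

*Step 1: $\mathcal F$ has $L_2$ bracketing entropy at most $CH_d(\zeta)$.* Consider the functions on $K$ that are concave and $[0,1]$-valued on a convex set $A$, and zero elsewhere. Bracket $A$ at volume $\zeta^2$ by (F2). Use (F3) on $A_-$, and the bracket $[0,1]$ on $A_+\setminus A_-$. This shows that these functions have bracketing entropy at most $CH_d(\zeta)$.

With $a_j=a_02^{-j}$, write
$$f=\sum_{j\ge0}a_{j+1}(2^{g_j}-1),\qquad g_j=\min\{1,(\log_2(f/a_{j+1}))_+\}.$$
After rescaling its cube to $K$, each $g_j$ has the form just considered. Bracket it at accuracy $\zeta2^{j/2}$, using the trivial bracket when this exceeds one. The resulting bracket for $f$ has size at most $C\sum_j2^{-j}2^{j/4}\zeta2^{j/2}\le C\zeta$. The entropies sum to at most $CH_d(\zeta)$.

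*Step 2: concentration within a bracket.* Let $\psi(z)=2\log\frac{1+z}2$ and $\psi_f=\psi(f/\sqrt p)$. Since $\log z\le\psi(z)\le z-1$, for $f=\sqrt q$ we have $P\psi_f\le-\frac12d_H^2(p,q)$ and
$$\sum_{i\le t}\log\frac pq(X_i)\ge t\,d_H^2(p,q)-2t(P_t-P)\psi_f.\tag{4}$$

Fix a nonnegative bracket $[f_-,f_+]$ of size at most $\varepsilon$. Let $\mathcal B$ be the set of $f\in\mathcal F$ in it with $\|f-\sqrt p\|_2\ge\varepsilon$, and let $r\ge\varepsilon$ be the infimum of this distance over $\mathcal B$. Every function in the bracket is within $2r$ of $\sqrt p$. Put $Z=t\sup_{f\in\mathcal B}(P_t-P)\psi_f$. By (4), $\mathcal B$ has no bad element if $Z\le tr^2/4$.

Let $G=\max(|\psi_{f_-}|,|\psi_{f_+}|)$. The inequalities $e^{|\psi(z)|/2}-1\le|z-1|$ and $e^y-1-y\le\frac12(e^y-1)^2$, for $y\ge0$, give $PG^k\le4r^2\,2^kk!$ for $k\ge2$. The Doob martingale differences of $Z$ satisfy $|D_i|\le G(X_i)+PG$. By (F5),
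$$P^\infty(Z\ge\mathbb EZ+tr^2/8)\le e^{-ctr^2},$$
with $c$ absolute. There are at most $e^{CH_d(\varepsilon)}\le e^{ct\varepsilon^2/2}$ brackets. It thus remains to prove that $\mathbb EZ\le tr^2/8$.

*Step 3: the expectation.* For $d\le2$, use $|\psi_f-\psi_{f'}|\le2|f-f'|/\sqrt p$ and apply (F4) to the functions $\psi_f-\psi_{f_-}$. This gives $\mathbb EZ\le C\varepsilon\sqrt{tH_d(\varepsilon)}\le tr^2/8$.

For $d\ge3$, write
$$\psi_f=\psi(0)+\int_0^{a_0}w_a\mathbf 1\{f>a\}\,da,\qquad w_a=\frac2{\sqrt p+a}.$$
Note that $P(w_a^2\mathbf 1_A)\le4|A|$ for every set $A$.

Fix a small $\gamma>0$. By (F2), $A=\{f>a\}$ lies in a convex set $A_+$, drawn from a family of log-cardinality $C(\gamma\varepsilon)^{-(d-1)}$, with $|A_+\setminus A|\le(\gamma\varepsilon)^2V_a$. We have
$$(P_t-P)(w_a\mathbf 1_A)\le(P_t-P)(w_a\mathbf 1_{A_+})+2\int_{A_+\setminus A}\sqrt p.$$
Since $\sqrt p\le a_0+|\sqrt p-f|$, the last term is at most $2a_0(\gamma\varepsilon)^2V_a+4\gamma\varepsilon r\sqrt{V_a}$. By (F2) and (F4), the expected maximum of the first term over the family is at most $CJ\sqrt{V_a/t}$, where
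$$J=\int_0^1\max(\zeta,\gamma\varepsilon)^{-(d-1)/2}\,d\zeta.$$

Both $V_a$ and $\sqrt{V_a}$ are integrable on $(0,a_0)$, so $\mathbb EZ/t\le C\gamma r^2+CJ/\sqrt t$. Now $J\le C_\gamma\log(e/\varepsilon)$ for $d=3$, and $J\le C_\gamma\varepsilon^{-(d-3)/2}$ for $d\ge4$. Taking $\gamma$ small, and then $t\ge C_dt_d(\varepsilon)$ with $C_d$ large, completes the proof. ∎

### A.2 Proof of Lemma 5

Take a maximal family $T_1,\dots,T_N\in\mathcal T_\rho$ with $\langle\omega_{T_i},\omega_{T_j}\rangle\le\rho^2/8$ for $i\ne j$. Then
$$(N\rho/2)^2\le\Big\|\sum_i\omega_{T_i}\Big\|_2^2\le N+N^2\rho^2/8,$$
so $N\le8/\rho^2$. By maximality, each $T\in\mathcal T_\rho$ equals $S\circ T_i$ for some $i$ and some $S(x)=Bx+b$ with $\langle\omega_S,\omega\rangle>\rho^2/8$.

Let $\lambda_1,\dots,\lambda_d$ be the singular values of $B$. Rotational invariance and $\omega(x)\le c_0\prod_j(1+|x_j|)^{-2}$ give
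$$\langle\omega_S,\omega\rangle\le C\prod_j\min(\lambda_j,1/\lambda_j)^{1/2}.$$
The inequality $1+|b|\le(1+\|B\|)(1+|x|)(1+|Sx|)$ gives
$$\langle\omega_S,\omega\rangle\le C|\det B|^{1/2}(1+\|B\|)^{1/2}(1+|b|)^{-1/2}.$$
Thus $\|B\|,\|B^{-1}\|,|b|\le R:=(C/\rho)^C$.

Split this parameter set into $(CR)^C$ pieces, on each of which $B$ and $b$ vary by at most $1/(4R^2)$. We have $1+|x|\le2R^2(1+|Sx|)$, so two maps in one piece satisfy $|Sx-S'x|\le\frac12(1+|Sx|)$. Their determinants are also comparable, and hence $\omega_S\le C\omega_{S'}$. For each $i$ and each piece, keep one corresponding member of $\mathcal T_\rho$, if there is one. ∎

## B Proofs Underlying the Optimal E-Process

### B.1 Proof of Lemma 7

Set all densities to zero outside $K$. We may assume that $h$ is small, since otherwise (ii) is vacuous and $W=M$ works.

*Step 1: monotonicity under contraction.* For $q\in\mathcal L_M$, the convex set $\{q\ge2^{-d-2}\}$ has mass at least $1/4$, and so volume at least $1/(4M)$. It therefore contains a ball of radius $\rho=\rho(d,M)$, whose centre $z$ can be taken from a fixed finite set. Put $\kappa=\log(2^{d+2}M)$, and for real $\lambda$ define
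$$S_\lambda x=z+e^{-\lambda}(x-z),\qquad G_\lambda f=e^{\kappa\lambda}f\circ S_\lambda.$$
If $\lambda>0$ and $|x-y|\le\rho\lambda$, then $S_\lambda x=e^{-\lambda}y+(1-e^{-\lambda})z'$ for a point $z'$ in the ball. Since $q(z')\ge Me^{-\kappa}$ and $q(y)\le M$, log-concavity gives
$$q(y)\le G_\lambda q(x).\tag{5}$$
As $G_\lambda G_{\lambda'}=G_{\lambda+\lambda'}$, it follows that $G_\lambda q(x)$ is nondecreasing in $\lambda\in\mathbb R$.

*Step 2: the partition.* Let $y_0=0$ and $y_{i+1}=e^{y_i}$, stopping once $e^{-y_i}\le h$. This takes at most $C\sqrt{\log(b+1)}$ steps. The sets
$$A_i(q)=\{(x,w)\in K\times[0,1]:q(x)\ge Me^{-wy_{i+1}}\}\subset\mathbb R^{d+1}$$
are compact and convex. By (F2), there is a partition of the required size in which members of one class share their centre $z$, and have sets $A_i$ within Hausdorff distance $h$ for all $i$. We treat the empty set separately.

Let $q,q'$ be in one class. If $q'(y)/M\in[e^{-y_{i+1}},e^{-y_i}]$, then some $y'$ within $h$ of $y$ has
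$$q(y')\ge q'(y)e^{-hy_{i+1}}\ge q'(y)-Mh.$$
The same conclusion is trivial if $q'(y)\le Mh$. With $\delta=5\sqrt d\,h/\rho$, (5) now gives $q'(y)\le G_\delta q(x)+Mh$ whenever $|x-y|\le4\sqrt d\,h$.

Exchanging $q$ and $q'$, and applying this at the points $S_{-\delta}x$ and $S_{-\delta}y$, gives $q'(y)\ge G_{-\delta}q(x)-Mh$ whenever $|x-y|\le2\sqrt d\,h$. Therefore (i) holds with
$$W=D+Mh,\qquad D=G_\delta q-G_{-\delta}q\ge0.$$

*Step 3: the size of $W$.* Put $O=I_{a+1}$, $w=2^{-a-1}$ and $J=\lfloor w/(8\delta)\rfloor$. In the stated range of $a$, we have $z\in O$ and $J\asymp2^{b-a}$. For $0\le\lambda\le2J\delta$, we also have $I_a\subset S_\lambda O\subset O$.

The increments $G_{(2i+2)\delta}q-G_{2i\delta}q$ dominate $D\circ S_{(2i+1)\delta}\ge0$. Hence, pointwise,
$$\sum_{i<J}(D\circ S_{(2i+1)\delta})^2\le(G_{2J\delta}q-q)^2.$$
Integrating over $O$ gives $\sqrt J\,\|D\|_{I_a}\le\|G_{2J\delta}q-q\|_O$. The operator $G_{2J\delta}$ is bounded on $L_2(O)$, and $|G_{2J\delta}p-p|\le Cw^s$ on $O$. The right side is therefore at most $C(\|p-q\|_O+w^s)$. Since $h\le2^{-(b-a)/2}2^{-as}$, this proves (ii). ∎

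### B.2 Proof of Lemma 8

Let the data have law $P$ with density $f\le M$, and put $\xi=\Pi(f-g)$. Then
$$Y=\|\xi\|_2^2+\langle\tilde f-\Pi f,\xi\rangle+(P_n'-P)\phi.\tag{6}$$

A cell count $n_c\sim\mathrm{Bin}(n,\pi)$ has $\pi\le Mv$. A binomial variable reaches any level $R$ that is at least six times its mean with probability at most $2^{-R}$. Thus
$$\mathbb E(n_c-\bar Mnv)_+\le n\pi\Pr\big(\mathrm{Bin}(n-1,\pi)>\bar Mnv-1\big)\le n\pi u,$$
and so $0\le\Pi f-\mathbb E\tilde f\le Mu$.

The Doob martingale differences of $\langle\tilde f,\xi\rangle$ are bounded by $(|\xi(X_i)|+P|\xi|)/n$. Also, $|\xi|\le M$ and $P\xi^2\le M\|\xi\|_2^2$. By (F5), for $y\ge1$ and with probability at least $1-4e^{-y}$,
$$|\langle\tilde f-\Pi f,\xi\rangle|+|(P_n'-P)\xi|\le\tfrac14\|\xi\|_2^2+C(u+y/n).\tag{7}$$

*(a)* Here $f=q$, so $\|\xi\|_2\le\Delta$. We have $|\phi|\le\bar M$ and
$$\bar Mm/n\le6Mu+u^2(1+\log_2(1/u))\le Cu.$$
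Conditionally on the first $n$ observations, Bernstein's inequality bounds $(P_n'-P)\phi$ by $C(\|\phi\|_2\sqrt{m/n}+u)$, except with probability $e^{-m}/4$. Combine this with (6), and with (7) for $y=m+3$.

*(b)* Here $f=p$. Put
$$V=|(P_n'-P)(\tilde f-\Pi p)|+\|\tilde f-\Pi p\|_2\sqrt{m/n},$$
which does not depend on $g$. Truncation above $\Pi p$ only reduces the error of the histogram, so $\mathbb E\|\tilde f-\Pi p\|_2^2\le k/n$. Hence $\mathbb EV^2\le Ckm/n^2\le Cu^2$.

Apply (7) to all $N$ representatives with $y=m+\log N$. By Lemma 7 and $m\ge\log(b+1)$, we have $y/n\le Cu$. Substituting $\phi=(\tilde f-\Pi p)+\xi$ into (6) gives, simultaneously for all $g$,
$$Y-C_M\|\phi\|_2\sqrt{m/n}\ge\tfrac12\|\xi\|_2^2-C(u+V).\qquad∎$$

## C Proofs of the Lower Bounds

### C.1 Distance from Log-Concavity

**Lemma 10.** *Suppose that $p$ lies between two positive constants on $A\cup(A+v)\cup(A-v)$. Suppose also that, for some $\beta\le1$,*
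$$\log p(x-v)+\log p(x+v)-2\log p(x)\ge\beta\qquad\text{on }A.$$
*Then every log-concave $g$ has $\int|p-g|\ge c\beta|A|$, where the integral is over that union.*

*Proof.* If $|p-g|\le c\beta$ at all three points, with $c$ small, then $|\log p-\log g|<\beta/4$ there. This contradicts the concavity of $\log g$. The three errors thus sum to at least $c\beta$, and we integrate over $A$. ∎

### C.2 Proof of Proposition 3

Let $p$ be proportional to $1+\lambda g$ on the unit ball, where $g=-1$ on the concentric ball of half the volume and $g=1$ elsewhere. Apply Lemma 10 with $A$ a small ball about the origin, and $A\pm v$ in the outer shell. This gives $d_H(p,\mathcal L)\ge\varepsilon$ for $\lambda=C\varepsilon$.

Let $v_t$ be the fraction of the ball outside the convex hull of $X_1,\dots,X_t$. For large $t$, there are $N_t\asymp t^{(d-1)/(d+1)}$ disjoint caps, each of volume fraction $1/t$. Each is empty with probability at least $e^{-3}$, and these events are negatively associated. A constant fraction of the caps is therefore empty, except with the summable probability $e^{-cN_t}$. Since $v_t$ is nonincreasing, with probability at least $7/8$ we have $v_t\ge ct^{-2/(d+1)}$ for all $t$.

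By Hoeffding's inequality, with probability at least $7/8$ we also have $\sum_{i\le t}g(X_i)\le\lambda t+C\sqrt{t\log(2t)}$ for all $t$. Comparing $p$ with the uniform density on the hull gives
$$\sigma_t\le\lambda^2t+C\lambda\sqrt{t\log(2t)}-ct^{(d-1)/(d+1)}\le0\qquad\text{for }d<t\le c'\lambda^{-(d+1)}.$$
In this range $R_t\le e^{-\rho_t}$, while $R_t=0$ for $t\le d$. Finally, $e^{-\rho_t}$ is a nonnegative supermartingale under $P$, so it reaches $1/\alpha$ with probability at most $\alpha$. ∎

### C.3 Proof of Theorem 9

Fix a smooth odd function $\varphi$, supported inside the unit cube centred at the origin. Normalise it so that the largest eigenvalue of $\nabla^2\varphi$, over all points, is one. For dyadic $h$, tile $K$ by cubes of side $h$ and centres $x_j$, and put $\varphi_j^h(x)=\varphi((x-x_j)/h)$. Throughout, $h$ is small.

*The basic mixture.* Let $s\le1$. Let $q\in\mathcal L$ be a density on $K$ that is bounded away from zero and has bounded first and second derivatives on $K$. For a small constant $\lambda$ and signs $\sigma_j$, put
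$$p_\sigma=q+\lambda h^s\sum_j\sigma_j\varphi_j^h.$$
For a fixed small $v$, the second difference of $\log p_\sigma$ with step $hv$ is at least $ch^s$ on a fixed fraction of each cube. Indeed, since $\varphi$ is odd, either sign contributes $ch^s$, and all other terms are $O(h^{2s})$. By Lemma 10, $d_1(p_\sigma)\ge ch^s$.

Let $\bar P$ be the uniform mixture of the laws $P_\sigma^\infty$. Its likelihood ratio against $Q^\infty$ at time $n$ has second moment
$$\mathbb E\Big(1+\sum_j\sigma_j\sigma_j'\beta_j\Big)^n\le\prod_j\cosh(n\beta_j),\qquad \beta_j=\lambda^2h^{2s}\int\frac{(\varphi_j^h)^2}q\le Ch^{2s+d}.$$
By Cauchy–Schwarz, every event $A$ determined by time $n$ satisfies
$$\bar P(A)^2\le Q^\infty(A)\exp\big(C\min\{n^2h^{4s+d},\,nh^{2s}\}\big).\tag{8}$$
In particular, for a small constant $c_1$ and any $\alpha$-valid $\tau$,
$$\bar P(\tau\le c_1h^{-2s-d/2})\le3/4.\tag{9}$$

*(a)* Take $q$ uniform and $h^s\asymp\varepsilon$, so that the $p_\sigma$ lie in the alternative class. If $n\ge4N_\tau(\varepsilon)$, then $\bar P(\tau\le n)\ge3/4$. By (8),
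$$\min\{n^2h^{4s+d},\,nh^{2s}\}\ge c\log\frac9{16\alpha}\ge c'\log\frac1\alpha,$$
which is the claim.

*(b)* Keep $q$ uniform. For $h=2^{-j}$, put $\varepsilon_j=ch^s$, $n_j=c_1h^{-2s-d/2}$ and $n_j'=n_j\sqrt{\log j}$. Suppose that $N_\tau(\varepsilon_j)\le n_j'/8$ for all large $j$. By (9) and Markov's inequality, the mixture at scale $2^{-j}$ gives probability at least $1/8$ to $\{n_j<\tau\le n_j'\}$. For small $c_1$, (8) then gives
$$Q^\infty(n_j<\tau\le n_j')\ge j^{-1/2}/64.$$
The sum over $j\le J$ is at least $c\sqrt J$. But each integer lies in only $O(\log\log J)$ of these intervals, a contradiction for large $J$. Since $\log j\asymp\log\log(1/\varepsilon_j)$, the claim follows.

*(c)* Let $D=\lceil2d\log_2(1/h)\rceil$ and $\gamma=D^{-2}$. On polynomials of degree at most $D$, with the supremum norm on $[0,1]$, evaluation at $1+\gamma$ has norm at most $\cosh(2D\sqrt\gamma)<4$, by Chebyshev's extremal inequality. By Hahn–Banach, it is represented by a signed measure $\mu_+-\mu_-$ on $[0,1]$ of total variation at most $4$. Normalise $\mu_+$ and $\delta_{1+\gamma}+\mu_-$ to probability measures $\nu_0$ and $\nu_1$. These have the same first $D$ moments, and $\nu_1(\{1+\gamma\})\ge1/4$.

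Let $q_0=b_0-\lambda|x|^2/2$ be a density on $K$, with $\lambda=c_2\gamma$ for a small constant $c_2$. Put
$$q_\vartheta=q_0+\lambda h^2\sum_j\vartheta_j\varphi_j^h.\tag{10}$$
If all $\vartheta_j\in[0,1]$, then $q_\vartheta$ is concave on $K$, and hence belongs to $\mathcal L$.

If $\vartheta_j=1+\gamma$, then on a ball of radius $c\gamma h$ in cube $j$, a fixed directional second derivative of $q_\vartheta$ is at least $\lambda\gamma/2$. The corresponding derivative of $\log q_\vartheta$ is at least $c\lambda\gamma-C\lambda^2\ge c'\gamma^2$. For i.i.d. $\vartheta_j\sim\nu_1$, this happens in at least an eighth of the cubes, with probability tending to one. Lemma 10, with a step of length $c\gamma h$, then gives $d_1(q_\vartheta)\ge c\gamma^{d+4}h^2$. These densities satisfy the smoothness and boundedness conditions.

We now compare the two mixtures at time $n=ch^{-(d+4)}$. The assignment of observations to cubes has a law that does not depend on $\vartheta$. Given this assignment, the cubes are independent.

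In a cube with $n_j$ points, the likelihood ratio against $q_0$ is $\prod_i(1+\vartheta_j\zeta(X_i))$, where $\zeta=\lambda h^2\varphi_j^h/q_0$. Under $q_0$ conditioned on the cube, $\zeta$ has mean zero, and $|\zeta|\le Ch^2$. Expand the product in elementary symmetric polynomials, which are orthogonal. The terms of degree at most $D$ agree under $\nu_0$ and $\nu_1$. The expected squared total variation distance in the cube is therefore at most
$$\sum_{r>D}4^r\,\mathbb E\binom{n_j}r(Ch^4)^r\le\sum_{r>D}(Cnh^{d+4})^r\le4^{-D}.$$

Summing over cubes, the two mixtures are within $Ch^{-d}2^{-D}\to0$ of each other. The $\nu_0$ mixture consists of nulls, so under the $\nu_1$ mixture, $\tau\le n$ has probability at most $1/2+o(1)$. Some alternative thus has $\mathbb E\tau\ge n/4$. Choosing $h$ with $\gamma^{d+4}h^2\asymp\varepsilon$ proves (c).

*(d)* Use the null densities (10), now with a small constant $\lambda$, a dyadic mesh $\eta$ in place of $h$, and $\vartheta$ uniform on the binary cube. Each coordinate in which $\vartheta$ and $\vartheta'$ differ contributes at least $c\eta^{d+4}$ to $d_H^2(q_\vartheta,q_{\vartheta'})$. For independent $\vartheta,\vartheta'$ and $t\le T:=\eta^{-(d+4)}$, this gives
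$$\mathbb E\Big(\int\sqrt{q_\vartheta q_{\vartheta'}}\Big)^t\le\Big(\frac{1+e^{-ct\eta^{d+4}}}2\Big)^{(2/\eta)^d}\le e^{-c't\eta^4}.$$

Let $\bar q$ and $q^*$ be the average and the maximum of the joint densities $q_\vartheta^{\otimes t}$. The numerator of $R_t$ is a joint density $f_t$, and $f_t\ge q^*$ on $\{R_t\ge1\}$. By Cauchy–Schwarz,
$$\int_{\{R_t\ge1\}}\bar q\le\int\bar q\sqrt{f_t/q^*}\le\Big(\int\frac{\bar q^2}{q^*}\Big)^{1/2}\le\Big(\mathbb E\int\sqrt{q_\vartheta^{\otimes t}q_{\vartheta'}^{\otimes t}}\Big)^{1/2}\le e^{-ct\eta^4}.$$

Now perturb each $q_\vartheta$ as in the basic mixture, with $s=1$ and $h\asymp\varepsilon$. Let $\bar P$ average over both $\vartheta$ and $\sigma$. By (8) and Jensen's inequality,
$$\bar P(R_t\ge1)\le\exp\big(Ct^2h^{d+4}-ct\eta^4\big).$$
Choose $\eta^{d+8}\asymp C'h^{d+4}$, with $C'$ large. The right side is then at most $e^{-ct\eta^4/2}$ for all $t\le T$.

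For $t\ge c_1h^{-(d+4)/2}$, the product $t\eta^4$ is at least a constant times a positive power of $1/h$. A union bound over these $t\le T$ therefore contributes $o(1)$. Together with (9), this gives $\bar P(\tau>T)\ge1/5$. Since $T\asymp\varepsilon^{-(d+4)^2/(d+8)}$, the proof is complete. ∎
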